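\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{propA}{Proposition A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title[The Hofbauer--Raith problem and large deviations]
{The Hofbauer--Raith problem and the large deviation principle for piecewise monotonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a transitive piecewise monotonic map with positive entropy has its periodic measures dense in its ergodic measures, and satisfies the level-2 large deviation principle with its measure of maximal entropy, whenever at most two essentially different orbits of discontinuities accumulate on the discontinuities. The number two is optimal: both conclusions fail for a transitive map with three increasing pieces and constant slope. This solves a problem of Hofbauer and Raith in the negative.
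\end{abstract}

\maketitle

\section{Introduction}

A map $T\colon[0,1]\to[0,1]$ is called \textit{piecewise monotonic} when finitely many \textit{critical points} $0=c_0<c_1<\cdots<c_k=1$ cut the interval into open pieces on each of which $T$ is continuous and strictly monotonic. We work under two standing hypotheses.
\begin{itemize}
\item $T$ is \textit{transitive}: some forward orbit is dense.
\item The topological entropy $h_{\rm top}(T)$ is positive.
\end{itemize}
Such a map has exactly one measure of maximal entropy $m$, by a theorem of Hofbauer \cite{H1}. We study the large deviations of orbits distributed according to $m$.

Give the space $\cM$ of Borel probability measures on $[0,1]$ the weak${}^*$ topology, and put $\cE_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{T^j(x)}$. The \textit{level-2 large deviation principle} with $m$ asks for a lower semi-continuous $\mathcal J\colon\cM\to[0,\infty]$ such that
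\[
\limsup_{n\to\infty}\frac1n\log m(\cE_n^{-1}\mathcal K)\le-\inf_{\mathcal K}\mathcal J,
\qquad
\liminf_{n\to\infty}\frac1n\log m(\cE_n^{-1}\mathcal U)\ge-\inf_{\mathcal U}\mathcal J
\]
for all closed $\mathcal K\subset\cM$ and all open $\mathcal U\subset\cM$. Beyond maps with specification, it has been established for the following families.
\begin{itemize}
\item \textbf{$\beta$-transformations}, by Pfister and Sullivan \cite{PS}.
\item \textbf{$(\alpha,\beta)$-transformations} $x\mapsto\beta x+\alpha \pmod 1$ with $\beta>2$, by Chung and Yamamoto \cite{CY}.
\item \textbf{Generalized $(\alpha,\beta)$-transformations}, by Shinoda and Yamamoto \cite{SY1}. These are obtained from $(\alpha,\beta)$-transformations with any $\beta>1$ by turning some pieces upside down. The journal version \cite{SY2} extends the result to generalised mod one transformations.
\end{itemize}

We replace membership of such a family by a bound on one integer. Let $\Delta$ be the set of points of $(0,1)$ at which the two one-sided limits of $T$ differ. Each $c\in\Delta$ has two \textit{sides} $c^-$ and $c^+$. The \textit{orbit} of a side $\gamma$ consists of the points
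\[
\gamma_n:=\lim_{x\to\gamma}T^n(x),\qquad n\ge0 .
\]
A side of a point of $\Delta$ is \textit{recurrent} if its orbit has an accumulation point in $\Delta$, and \textit{tame} otherwise. In particular, a side with a finite orbit is tame. Two recurrent sides $\gamma,\gamma'$ are \textit{equivalent} if there are $n,n'$ with $\gamma_{n+i}=\gamma'_{n'+i}$ for all $i\ge0$. We denote the number of equivalence classes by $d(T)$.

Turning points do not contribute to $d(T)$. We have $d(T)\le2$ if $T$ has at most one discontinuity. We also have $d(T)\le 2$ if all one-sided limits at discontinuities lie in $\{0,1\}$, as they do for generalized $(\alpha,\beta)$-transformations. Our first result therefore contains \cite[Theorem A]{SY1}.

\begin{maintheorem}\label{A}
Let $T$ be a transitive piecewise monotonic map with $h_{\rm top}(T)>0$ and $d(T)\le2$. Then the level-2 large deviation principle holds with the measure of maximal entropy.
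\end{maintheorem}

The route to Theorem \ref{A} passes through periodic orbits. Write $\cM^e_T$ for the set of ergodic invariant measures and $\cM^p_T$ for the subset of \textit{periodic measures}, that is, those carried by a periodic orbit. The following reduction is due to Shinoda and Yamamoto, who built on \cite{CY}.

\begin{propA}[{\cite[Proposition A]{SY1}}]
If $T$ is a transitive piecewise monotonic map with $h_{\rm top}(T)>0$ and $\cM^p_T$ is dense in $\cM^e_T$, then the level-2 large deviation principle holds with the measure of maximal entropy.
\end{propA}

Hofbauer and Raith \cite{HR,R} asked whether periodic measures are dense for every transitive piecewise monotonic map with positive entropy. An affirmative answer is known for continuous maps \cite{B}, monotonic mod one transformations \cite{H3}, maps with two pieces \cite{HR} and generalized $(\alpha,\beta)$-transformations \cite{SY1}. All four classes satisfy $d(T)\le2$. A further partial answer is given in \cite{SY2}; we have not compared its hypothesis with ours in detail. Tazume \cite{Ta} showed that ergodic measures of positive entropy can always be approximated, and recorded the affirmative answer as a conjecture.

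Our second result, together with Proposition A, gives Theorem \ref{A}.

\begin{maintheorem}\label{B}
Let $T$ be a transitive piecewise monotonic map with $h_{\rm top}(T)>0$ and $d(T)\le2$. Then $\cM^p_T$ is dense in $\cM^e_T$.
\end{maintheorem}

Our third result shows that the conjecture is false, and that the large deviation principle can fail as well.

\begin{maintheorem}\label{C}
For every $\varepsilon\in(0,1/2)$ there is a transitive piecewise monotonic map $T$ with three affine pieces, all of the same slope $\beta>1$, such that $d(T)=3$ and the following hold.
\begin{enumerate}
\item The open middle piece has mass at most $\varepsilon$ for every periodic measure, and mass at least $1-\varepsilon$ for some ergodic measure. In particular, $\cM^p_T$ is not dense in $\cM^e_T$.
\item The level-2 large deviation principle with the measure of maximal entropy does not hold with any rate function.
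\end{enumerate}
\end{maintheorem}

Thus Theorems \ref{A} and \ref{B} have the best possible bound on $d(T)$. The example also has the least possible number of pieces and of discontinuities.

The proof of Theorem \ref{B} starts from a measure that cannot be approximated, and builds an ultrametric in which its typical orbits contract. This is a variant, with maxima in place of sums, of the familiar change of coordinates by a conformal measure (cf.\ \cite{P}). We then cut orbit segments at their closest approaches to $\Delta$, an idea that comes from the cutting times of Hofbauer's Markov diagram \cite{H2,HR}. The example is built from towers of very unequal composition, in the spirit of Keane's interval exchanges \cite{K}.

Section 2 contains a closing lemma. Theorems \ref{B} and \ref{C} are proved in \S3.1 and \S3.2, which can be read independently.

\section{Preliminaries}

\subsection{Reduction to constant slope}
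We use the following extension of a theorem of Parry \cite{P}.

\begin{thm}[\cite{AM}]\label{slope}
A transitive piecewise monotonic map, continuous or not, with entropy $\log\beta>0$ is conjugate by a homeomorphism of $[0,1]$ to a map whose pieces are affine with slopes $\pm\beta$.
\end{thm}

In this section and in \S3.1, $T$ has slopes $\pm\beta$, and $\cC$ is its set of critical points. A dense orbit repeats no point, so some dense orbit misses $\cC$. Let $\cP$ be the closure of the set of periodic measures whose orbits miss $\cC$. An ergodic measure with an atom is periodic. So for Theorem \ref{B} it suffices to show that every non-atomic ergodic measure lies in $\cP$.

This statement does not depend on the values of $T$ on $\cC$. We therefore assume that each of these values is a one-sided limit. Then $T$ is continuous outside $\Delta$.

We speak of the sides $y^\pm$ of any point $y$, where $0$ and $1$ have one side each. Since $T$ sends small one-sided neighborhoods onto one-sided neighborhoods, it acts on the set of sides. A side with an infinite orbit never returns to a side already visited, so its orbit meets $\Delta$ only finitely many times. We write $S_n\varphi:=\sum_{j<n}\varphi\circ T^j$.

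\subsection{A closing lemma}
A \textit{branch} of \textit{length} $n\ge0$ is a pair $(W,n)$, where $W$ is an open interval and $T^j(W)\cap\cC=\emptyset$ for $0\le j<n$. Its \textit{image} is $T^n(W)$, and its \textit{height} is $|T^n(W)|=\beta^n|W|$. It lies \textit{in} $J$ if $W\subset J$.

The next lemma is of a known type (cf.\ \cite{H2,LiY}). We include a proof.

\begin{lem}\label{cover}
In every open interval $J$ there are finitely many branches whose images cover all but finitely many points of $[0,1]$.
\end{lem}

\begin{proof}
Let $U$ be the union of the images of all branches in $J$. It is open, it satisfies $T(U\setminus\cC)\subset U$, and it is dense by transitivity. For a component $V$ of $U\setminus\cC$, let $n(V)$ be the least length of a branch in $J$ whose image meets $V$.

Only finitely many components meet $J$ or have an endpoint in $\cC$. For any other component $V$, there is a component $V'$ with $n(V')<n(V)$ and $T(V')\cap V\ne\emptyset$. The endpoints of $V$ are not in $U$, so $T(V')\subset V$ and $|V|\ge|V'|$. By induction on $n(V)$, the lengths of the components are bounded below. Hence $U$ has finite complement.

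Let $E$ be the set of sides having no one-sided neighborhood inside the image of a branch in $J$. Then $E$ is finite and $T^{-1}E\subset E$. By transitivity, every side has a preimage. Let $V$ be the union of the open one-sided neighborhoods of a small common length of the sides in $E$. Since $\beta>1$, every $y\notin\cC$ with $T(y)\in V$ lies in $V$. A dense orbit missing $\cC$ leaves $V$ and then cannot return. Thus $E=\emptyset$, and compactness completes the proof.
\end{proof}

\begin{lem}\label{close}
There is a constant $C_0$ with the following property. Let $(W_i,n_i)$, $1\le i\le s$, be branches of positive length and of height at least $\eta$. Then some periodic orbit missing $\cC$ splits into rounds, each consisting of a segment of length $n_i$ starting in $W_i$ for every $i$, and of at most $C_0s(1+|\log\eta|)$ further points.
\end{lem}

\begin{proof}
Fix $l$ with $\beta^l\ge4$, and let $\delta$ be the least distance between two points of $\bigcup_{j<l}T^{-j}\cC$. In an interval $J$ with $|J|<\delta$ there is a branch of length $l$ and height at least $2|J|$. Hence in every interval $J$ there is a branch of height at least $\delta$ and length at most $l(1+\log_2(1/|J|))$.

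Take a finite family $\mathcal G$ of open intervals such that every open interval of length at least $\delta$ contains the closure of a member. Apply Lemma \ref{cover} to each member, and let $N$ bound the number and the lengths of the resulting branches.

Given $J\in\mathcal G$ and $i$, one of these branches in $J$ has an image meeting $W_i$ in an interval of length at least $|W_i|/N$. Follow this branch, then $(W_i,n_i)$, and then enlarge the image as in the first paragraph. We obtain a branch in $J$ whose image contains the closure of some $J'\in\mathcal G$. It uses at most $N+l(1+\log_2(N/\eta))$ iterates besides the $n_i$ prescribed ones.

Repeat this for $i=1,\dots,s,1,\dots,s,\dots$. Some $J\in\mathcal G$ occurs at the start of two different rounds. This gives a branch $(W,n)$ with $T^n(W)\supset\overline J\supset\overline W$, and $T^n$ has a fixed point in $W$.
\end{proof}

\begin{cor}\label{convex}
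The set $\cP$ is non-empty and convex. If $y_j\in W_j$, where $(W_j,n_j)$ are branches with $n_j\to\infty$ and heights $e^{-o(n_j)}$, then all limit points of $\cE_{n_j}(y_j)$ lie in $\cP$.
\end{cor}

\begin{proof}
If $\varphi$ is Lipschitz, the oscillation of $S_n\varphi$ on a branch $(W,n)$ is bounded independently of the branch. So the last statement follows from Lemma \ref{close} with $s=1$. A periodic point whose orbit misses $\cC$ lies in branches of all lengths with heights bounded below. So convexity follows from Lemma \ref{close} with $s=2$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{B}}
Let $d(T)\le2$, and suppose that a non-atomic ergodic measure $\mu$ is not in $\cP$. By Corollary \ref{convex} and the Hahn--Banach theorem, there is a continuous $\varphi$ with
\[
\int\varphi\,d\mu\ge2,\qquad \int\varphi\,d\nu\le-2\quad(\nu\in\cP).
\]
We reach a contradiction in five steps.

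\medskip\noindent\textbf{Step 1. An ultrametric.}
Choose a non-periodic point $z\notin\cC$ such that $Z:=\bigcup_{n\ge0}T^{-n}\{z\}$ is dense and, for some $\kappa>0$,
\[
|z-\gamma_n|\ge\kappa n^{-2}\quad\text{for all $n\ge1$ and all sides $\gamma$ of points of $\cC$}.
\]
Lebesgue almost every $z$ will do, by Lemma \ref{cover} applied to rational intervals and by the Borel--Cantelli lemma. Then $Z$ contains no point of $\cC$ and none of the points $\gamma_n$.

The \textit{depth} of $\xi\in Z$ is the unique $n=n(\xi)$ with $T^n(\xi)=z$. If $n\ge1$, the largest branch of length $n$ containing $\xi$ has an image with endpoints of the form $\gamma_j$, $1\le j\le n$. Its height is therefore at least $\kappa n^{-2}$. By Corollary \ref{convex}, $S_{n(\xi)}\varphi(\xi)\le-\frac32n(\xi)$ for all but finitely many $\xi\in Z$.

Take a function $\psi$ with $|\psi-\varphi|\le1$ that is locally constant outside a finite subset of $Z$. Then $\int\psi\,d\mu\ge1$. Define the \textit{weight} of $\xi\in Z$ by $\omega(\xi):=\exp S_{n(\xi)}\psi(\xi)$. For each $r>0$, only finitely many points have weight greater than $r$. Let $\Omega$ be the largest weight. We have
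\begin{equation}\label{weight}
\omega(T^j\xi)=e^{-S_j\psi(\xi)}\omega(\xi)\qquad\text{whenever }T^j\xi\in Z.
\end{equation}

For distinct $x,y\notin Z$, let $D(x,y)$ be the largest weight of a point between $x$ and $y$, and put $D(x,x):=0$. This is an ultrametric on $[0,1]\setminus Z$. For $x\notin Z$, the \textit{ball} $B(x,r)$ is the component containing $x$ of
\[
[0,1]\setminus\{\xi\in Z:\omega(\xi)>r\}.
\]
It is an interval, and its points outside $Z$ are the $y$ with $D(x,y)\le r$. Any of these points is a center. There are finitely many balls of each radius, and their lengths tend to $0$ uniformly as $r\to0$. For a side $\gamma$ of $c\in\Delta$, we write $B(\gamma,r)$ for the part of $B(c,r)\setminus\{c\}$ on that side.

\medskip\noindent\textbf{Step 2. An accelerated map.}
In each class of recurrent sides, choose a point far along the common part of the orbits. We obtain at most two points $p,q$, whose orbits miss $\Delta\cup Z$. For each recurrent side $\gamma$ there is $j_\gamma\ge1$ with $\gamma_{j_\gamma}\in\{p,q\}$, and we call this point the \textit{type} of $\gamma$. If $d(T)<2$, one or both of the types are absent.

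Let $H\ge1$ bound all $j_\gamma$, and put $K:=\exp(H\sup|\psi|)$. Fix $r_0>0$ so small that the following hold.
\begin{itemize}
\item[(R1)] The balls $B(c,r_0)$, $c\in\Delta$, are disjoint, and their union $U$ satisfies $4\mu(U)\log K\le1$.
\item[(R2)] $\psi$ is constant on each ball of radius $r_0$, and all points of depth at most $H$ have weight greater than $r_0$.
\item[(R3)] If $\gamma$ is recurrent, $T^{j_\gamma}$ is continuous on $B(\gamma,r_0)$.
\item[(R4)] If $\gamma$ is tame, its orbit misses $U\setminus\Delta$. If this orbit is finite, $B(\gamma_n,r_0)\setminus\{\gamma_n\}$ misses $\cC$ for all $n$. If it is infinite, $T^n$ is continuous and monotonic on $B(\gamma,r_0)$ for the finitely many $n$ with $\gamma_n\in\Delta$.
\end{itemize}
Put $F:=T^{j_\gamma}$ on $B(\gamma,r_0)$ for each recurrent $\gamma$, and $F:=T$ elsewhere. With a number $\epsilon\in(0,1/8)$ to be fixed in Step 3, put
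\[
g:=e^{\epsilon}K\ \text{ on }U,\qquad g:=e^{\epsilon-\psi}\ \text{ outside }U .
\]
Write $g_t(y):=\prod_{i<t}g(F^iy)$ and $g_*:=\min\{1,\inf g\}>0$.

\begin{lem}\label{basic}
Let $y\notin Z$ and $0<r\le r_0$.
\begin{enumerate}
\item $g$ is constant on $B(y,r)$. If this ball misses $\Delta$, then $F(B(y,r))\subset B(Fy,g(y)r)$. If $\gamma$ is a side of $c$ of type $v$, then $F(B(\gamma,r))\subset B(v,g(c)r)$.
\item The $F$-orbit of $\xi\in Z$ stays in $Z$ until it reaches a point of weight greater than $r_0$, and this takes at most $n(\xi)$ steps.
\item If $\gamma$ is tame and $y\in B(\gamma,r)$, then $rg_t(y)>r_0$ for some $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A ball of radius $r$ is contained in one of the balls forming $U$ or is disjoint from $U$. So $g$ is constant on it. On each set in question, $F$ is a continuous iterate $T^j$ with $j\le H$. Its image is an interval, and by \eqref{weight} all weights in the image are at most $gr$. In the last case, $v\notin Z$ lies in the closure of the image.

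(2) At a point of depth greater than $H$, the map $F$ lowers the depth by a number between $1$ and $H$. Now use (R2).

(3) Suppose that $rg_t(y)\le r_0$ for all $t$. We claim that $J_t:=F^t(B(\gamma,r))$ equals $T^t(B(\gamma,r))$, and is an interval in $B(\gamma_t,rg_t(y))$ with $\gamma_t$ in its closure. Assume this up to time $t$. If $\gamma_t\notin\Delta$, then $J_t$ misses $U$ by (R4). If $\gamma_t\in\Delta$, then (R4) shows that $J_t$ is a one-sided neighborhood of the side $T^t\gamma$, which is tame. In both cases $F=T$ is continuous on $J_t$, and \eqref{weight} gives the claim for $t+1$. The claim contradicts (2), because $B(\gamma,r)$ meets $Z$.
\end{proof}

The next lemma says that a ball which avoids $\Delta$ and ends up very small was small all along.

\begin{lem}\label{small}
For each $\delta\in(0,r_0]$ there is $\delta'\in(0,\delta]$ with the following property. Let $y\notin Z$ and $r>0$. If $B(F^ty,rg_t(y))$ misses $\Delta$ for $0<t<n$, and $rg_n(y)\le\delta'$, then $rg_t(y)\le\delta$ for $0\le t\le n$.
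\end{lem}

\begin{proof}
Choose $N$ so that every ball of radius $g_*\delta$ contains a point of depth at most $N$, and put $\delta':=g_*^{N}\delta$. Suppose that $t<n$ is the last index with $rg_t(y)>\delta$. The ball at time $t+1$ contains a point of depth at most $N$. By Lemma \ref{basic}(1), the iterates of this point stay in balls of radius at most $r_0$ up to time $n$. By Lemma \ref{basic}(2), $n-t\le N$. Hence $rg_n(y)>g_*^N\delta$, a contradiction.
\end{proof}

\medskip\noindent\textbf{Step 3. A contracting orbit.}

\begin{lem}\label{typical}
We can choose $\epsilon$, a constant $C\ge1$ and an $F$-orbit $(x_t)_{t\ge0}$ missing $Z\cup\Delta$ such that the numbers $G(t,t'):=g_{t'-t}(x_t)$ have the following properties.
\begin{enumerate}
\item If $\Delta\neq\emptyset$, the numbers $D(x_t,\Delta)/G(0,t)$, $t\ge0$, are pairwise distinct.
\item There are infinitely many times $s$, called \emph{good}, such that
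\begin{equation}\label{good}
G(t,t')\le C\exp\Bigl(-\frac{t'-t}{4}+\frac{\max\{t-s,0\}}{16}\Bigr)
\end{equation}
whenever $0\le t\le t'$ and $t'\ge s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h:=-\psi+2(\log K)1_U$. Then $\int h\,d\mu\le-1/2$ by (R1). If a step of $F$ at $y$ consists of $j$ steps of $T$, then $\log g(y)\le\epsilon+S_jh(y)$.

Let $\tau:=1/(32H)$, and apply Birkhoff's theorem in both time directions to the natural extension of $(T,\mu)$. For some $C'$, the two-sided orbits on which $|S_nh-n\int h\,d\mu|\le C'+\tau|n|$ for all $n\in\mathbb Z$ form a set of positive measure. A typical orbit enters this set at infinitely many positive times $\sigma$, and misses the countable set $Z\cup\Delta$. Let $x_0$ be its point at time $0$. For $0\le u\le u'$ with $u'\ge\sigma$ we get
\[
\sum_{u\le i<u'}h(T^ix_0)\le2C'-\Bigl(\frac12-\tau\Bigr)(u'-u)+2\tau\max\{u-\sigma,0\}.
\]
The $F$-orbit of $x_0$ is a subsequence of its $T$-orbit with gaps at most $H$. Let $s$ index the first term of this subsequence at or after time $\sigma$. Since $\tau+\epsilon<1/4$ and $2\tau H=1/16$, we obtain \eqref{good}.

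The orbit does not depend on $\epsilon$, and each coincidence in (1) occurs for at most one value of $\epsilon$. We choose $\epsilon$ outside this countable set.
\end{proof}

\medskip\noindent\textbf{Step 4. Runs.}
Let $v\in\{p,q\}$. We say that $(v,r)$ has a \textit{run} of length $n\ge1$ ending at $c\in\Delta$ if the balls
\[
B(F^tv,rg_t(v)),\qquad 0\le t<n,
\]
have radii at most $r_0$, the last contains $c$, and the others miss $\Delta$. The \textit{multiplier} of the run is $\lambda:=g_n(v)$.

By Lemma \ref{basic}(1), every $y\in B(v,r)$ passes through these balls and has $g_t(y)=g_t(v)$ for $t\le n$. We say that $y$ \textit{lands} at $F^{n-1}y$. If it lands on a side of type $v'$, then $F^ny\in B(v',\lambda r)$. Since the orbits of $p$ and $q$ miss $\Delta$, the length of a run tends to infinity as $r\to0$.

\begin{lem}\label{runs}
\mbox{}
\begin{enumerate}
\item If $(v,r)$ has a run with multiplier $\lambda<1$, then $v$ does not land on a side of type $v$.
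\item Suppose that $(p,r)$ and $(q,r')$ have runs ending at the same point $c$, with multipliers $\lambda,\lambda'$. If $\max\{\lambda r,\lambda'r'\}\le\min\{r,r'\}$, then $c$ has a tame side.
\item Suppose that $(v,r)$ has a run of length $n$ and multiplier $\lambda<1$, ending at a point $c$ with a side of type $v$ and a tame side $\gamma$. Let $y\in B(v,\lambda r)$ have an orbit missing $Z\cup\Delta$. Then for some $j\ge1$,
\[
F^{jn-1}y\in B(\gamma,\lambda^jr)\quad\text{and}\quad g_{(j-1)n}(y)=\lambda^{j-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a run of $(v,r)$ of length $n$ ending at $c$, put $\rho:=D(F^{n-1}v,c)/g_{n-1}(v)$. Then $0<\rho\le r$. For $R\le r$, the ball $B(v,R)$ lands in $B(c,\max\{R,\rho\}g_{n-1}(v))$. If $R<\rho$, all of it lands on the same side as $v$.

(1) Otherwise $F^n$ maps $B(v,\lambda\rho)$ into itself, through balls of radius at most $r_0$. This contradicts Lemma \ref{basic}(2).

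(2) Otherwise each side of $c$ has type $p$ or $q$. Then every point of $Z$ in $B(p,r)\cup B(q,r')$ keeps returning to this union, through balls of radius at most $r_0$. This again contradicts Lemma \ref{basic}(2).

(3) By (1), $v$ lands on $\gamma$. Suppose that $F^{(j-1)n}y\in B(v,\lambda^jr)$ and $\lambda^{j-1}r\ge\rho$, as is the case for $j=1$. Then $F^{jn-1}y$ is within $\lambda^{j-1}rg_{n-1}(v)$ of $c$. This is at most $\lambda^jr$, because $g(c)\ge1$. If the point lies on $\gamma$, we are done. If not, then $\lambda^jr\ge\rho$ and $F^{jn}y\in B(v,\lambda^{j+1}r)$, so we may pass to $j+1$. The process stops because $\lambda^jr\to0$.
\end{proof}

\medskip\noindent\textbf{Step 5. Blocks.}
An interval of times $[a,b)$ is a \textit{block} of type $v$ and radius $r$ if $x_a\in B(v,r)$ and $(v,r)$ has a run of length $b-a$. Its multiplier is $G(a,b)$. The following proposition is the heart of the proof.

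\begin{prop}\label{key}
There is $\eta>0$ such that every block containing a good time has multiplier greater than $\eta$.
\end{prop}

\begin{proof}
We first fix constants. Take $L_0$ with $Ce^{-L_0/4}<1$, and $\delta\le r_0$ such that runs of radius at most $\delta$ have length at least $L_0$. Let $\delta'$ and $\delta'':=(\delta')'$ be given by Lemma \ref{small}. Take an integer $L\ge L_0$ with
\begin{equation}\label{L}
\Omega Ce^{-L/4}\le\delta'',\qquad \Omega C^2e^{-L/8}<r_0 .
\end{equation}
A \textit{record} of a sequence is an index at which it is smaller than at all earlier indices. Take an integer $L_1>L$ such that, for $v\in\{p,q\}$, if the sequence $D(F^tv,\Delta)/g_t(v)$ has a record $t\ge L$, then it has one in $[L,L_1)$. Finally, take $0<\eta<g_*^{L_1}$.

Suppose that some block with multiplier at most $\eta$ contains a good time. Let $[a,b)$ be a shortest such block, and $s$ a good time in it. By symmetry, assume that its type is $p$, and let $r$ be its radius. The choice of $\eta$ gives $b-a>L_1$. Put
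\[
\rho_t:=\frac{D(x_t,\Delta)}{G(a,t)},\qquad a\le t<b.
\]
These numbers are distinct, $\rho_a\le\Omega$, and $\rho_{b-1}\le r<\rho_t$ for $t<b-1$. For $t<b-1$, the points $x_t$ and $F^{t-a}p$ lie in a common ball missing $\Delta$. So they have the same distance from $\Delta$, and lie on the same side of each point of $\Delta$. Consequently the records of $(\rho_t)$ are the records in $[0,b-a)$ of the sequence attached to $p$, shifted by $a$.

Let $t_1<\dots<t_k=b-1$ be the records of $(\rho_t)$ that are at least $\max\{s,a+L\}$, and let $t_0$ be the record preceding $t_1$. Put $\Lambda_i:=G(a,t_i+1)$.

By \eqref{good} and \eqref{L}, $\rho_{t_0}G(a,t)\le\delta''$ for $t\ge t_1$. The balls $B(x_t,\rho_{t_0}G(a,t))$ miss $\Delta$ for $a\le t<t_1$, except at $t=t_0$. Applying Lemma \ref{small} on $[t_0,t_1]$ and then on $[a,t_0]$, we obtain
\begin{equation}\label{allsmall}
\rho_{t_i}G(a,t)\le\rho_{t_0}G(a,t)\le\delta\qquad(t\ge a,\ 0\le i\le k).
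\end{equation}
By Lemma \ref{basic}(3), each $x_{t_i}$ therefore lies on a recurrent side of the nearest point of $\Delta$. Let $v_i$ be the type of this side. For $0\le i<k$, \eqref{allsmall} and the definition of records give the following.
\begin{itemize}
\item[(a)] $[t_i+1,t_{i+1}+1)$ is a block of type $v_i$, radius $\rho_{t_i}\Lambda_i$ and multiplier $\Lambda_{i+1}/\Lambda_i$.
\item[(b)] $(p,\rho_{t_i})$ has a run with multiplier $\Lambda_i$, in which $p$ lands on a side of type $v_i$.
\item[(c)] If $\max\{r,\rho_{t_{i+1}}\}\le r''<\rho_{t_i}$, then $[a,t_{i+1}+1)$ is a block of type $p$, radius $r''$ and multiplier $\Lambda_{i+1}$.
\end{itemize}

We claim that
\begin{equation}\label{mono}
\Lambda_i<1\quad\Longrightarrow\quad\Lambda_{i+1}\ge\Lambda_i\qquad(0\le i<k).
\end{equation}
Suppose instead that $\Lambda_{i+1}<\Lambda_i<1$. By (b) and Lemma \ref{runs}(1), $v_i=q$. Choose $r''$ in (c) with $r''\ge\rho_{t_i}\Lambda_{i+1}$. The runs in (a) and (c) end at the same point $c$, and both have multiplier less than $1$. For each of them, the product of radius and multiplier is at most $\rho_{t_i}\Lambda_{i+1}$, which is at most both radii. By Lemma \ref{runs}(2), $c$ has a tame side $\gamma$. The other side contains $x_{t_{i+1}}$ and has type $v_{i+1}$.

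Put $u:=t_{i+1}+1$. Apply Lemma \ref{runs}(3) to $y=x_u$ and to that one of the two runs whose type is $v_{i+1}$. Its length $n$ is at most $u-a$. We get times $u'=u+(j-1)n$ and $t=u'+n-1$ with
\[
x_t\in B(\gamma,R),\qquad R\le\Omega G(a,u'),\qquad t-a\le2(u'-a),
\]
and with $R\le r_0$. By Lemma \ref{basic}(3) and \eqref{good}, for some $t'\ge t$,
\[
r_0<\Omega\,G(a,u')\,G(t,t')\le\Omega C^2e^{-(u'-a)/4}e^{(u'-a)/8}\le\Omega C^2e^{-L/8}.
\]
This contradicts \eqref{L} and proves \eqref{mono}.

By \eqref{good}, $\Lambda_i<1$ for $i\ge1$. So \eqref{mono} gives $\Lambda_1\le\Lambda_k\le\eta$, and hence $t_1-a\ge L_1$. By the choice of $L_1$, there is a record in $[a+L,t_1)$. Thus $t_0\ge a+L$, which forces $t_0<s$.

The block $[t_0+1,t_1+1)$ therefore contains $s$. Its radius is at most $\delta$ by \eqref{allsmall}, so its length is at least $L_0$. Then \eqref{good} gives $\Lambda_1/\Lambda_0<1$, and \eqref{mono} gives $\Lambda_0\ge1$. So this block has multiplier at most $\eta$. It is shorter than $[a,b)$, which is a contradiction.
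\end{proof}

We can now finish the proof of Theorem \ref{B}. By \eqref{good}, $G(0,t)\to0$. Choose $r>0$ with $rG(0,t)\le r_0$ for all $t$. By Lemma \ref{basic}(1) and (2), the balls $B(x_t,rG(0,t))$ meet $\Delta$ for infinitely many $t$. At each such time, $x_t$ lies on a recurrent side by Lemma \ref{basic}(3).

Hence, if $t<t'$ are consecutive such times, $[t+1,t'+1)$ is a block of radius $rG(0,t+1)$. These blocks cover all large times. Their radii tend to $0$, so their lengths tend to infinity. Infinitely many of them contain good times, and by \eqref{good} the multipliers of those tend to $0$. This contradicts Proposition \ref{key}. Theorem \ref{B}, and with it Theorem \ref{A}, follows. \qed

\subsection{Proof of Theorem \ref{C}}
The notation of this subsection is independent of \S3.1. In the example, an orbit can gather many visits to the middle piece only by approaching a discontinuity. Whenever it breaks off this approach, it is held for much longer near a fixed point.

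\medskip\noindent\textbf{Step 1. Words and parameters.}
Fix an integer $\Gamma\ge\max\{8,2/\varepsilon\}$ and put $N_k:=2^{k+1}\Gamma(\Gamma+1)$ for $k\ge0$. Define words over $\{0,1,2\}$ by $a_0:=1$, $e_0:=2$ and
\[
a_{k+1}:=a_k^{N_k}e_k,\qquad f_k:=0\,2^{M_k-1},\qquad e_{k+1}:=a_k^{N_k-1}e_kf_k,
\]
where powers denote repetition and $M_k:=\Gamma|a_{k+1}|$. The lengths $A_k:=|a_k|$ and $E_k:=|e_k|$ satisfy
\[
E_k\le(\Gamma+1)A_k,\qquad N_kA_k\le A_{k+1}=N_kA_k+E_k\le2(N_k-1)A_k .
\]
From $a_k$ to $a_{k+1}$, the proportion of the letter $1$ drops by at most $E_k/A_{k+1}\le(\Gamma+1)/N_k$. Summing over $k$, we see that
\begin{equation}\label{freq}
\text{the proportion of the letter $1$ in $a_k$ is at least $1-1/\Gamma$.}
\end{equation}

\begin{lem}\label{param}
There are $\beta\in(1,2]$ and numbers $\zeta_k>0$ and $\theta_k>\ell_k>0$ such that, with $\xi_k:=\beta^{-M_k}$, we have for all $k\ge0$
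\begin{align}
\zeta_k&=\xi_k(1+\zeta_{k+1}),\label{p1}\\
\theta_k-\ell_k&=\beta^{-E_k}(\zeta_k+\theta_{k+1}),\label{p2}\\
\ell_k&=\ell_{k+1}+(\theta_k-\ell_k)\sum_{i=1}^{N_k-1}\beta^{-iA_k},\label{p3}\\
\beta(1-\ell_0)&=1+\zeta_0,\label{p4}
\end{align}
and
\begin{equation}\label{p5}
\xi_k\le\zeta_k\le2\xi_k\le1,\qquad \theta_k\le4N_k\xi_k,\qquad\theta_{k+1}\le\xi_k^3 .
\end{equation}
\end{lem}

\begin{proof}
For $\beta\in[2^{1/M_0},2]$ we have $\xi_0\le1/2$ and $\xi_k\le\xi_{k-1}^{N_k}$. Fix $n\ge1$ and put $\zeta_n=\ell_n=\theta_n=0$. For $k=n-1,\dots,0$, define non-negative continuous functions of $\beta$ by \eqref{p1}--\eqref{p3}.

The bounds \eqref{p5} follow by downward induction. Those on $\zeta_k$ are immediate. If $\theta_{k+1}\le\xi_k^3$, then
\[
\theta_k\le\theta_{k+1}+N_k(\zeta_k+\theta_{k+1})\le4N_k\xi_k .
\]
For $k\ge1$, this is at most $4N_k2^{3-N_k}\xi_{k-1}^3\le\xi_{k-1}^3$.

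At $\beta=2^{1/M_0}$ we have $\beta(1-\ell_0)<3/2\le1+\zeta_0$. At $\beta=2$ we have $\ell_0<1/4$ and $\zeta_0<1/2$, so the inequality is reversed. Hence \eqref{p4} holds for some $\beta$ in between.

Let $n\to\infty$ along a subsequence on which $\beta$ and all the other numbers converge. The limits satisfy \eqref{p1}--\eqref{p5}. The strict inequalities follow from $\zeta_k\ge\xi_k>0$, \eqref{p2} and \eqref{p3}.
\end{proof}

Note that $\zeta_{k+1}\le2\xi_{k+1}\le\xi_k\le\zeta_k$. Also, by \eqref{p2}, \eqref{p5} and $M_k\ge A_{k+1}$,
\begin{equation}\label{gap}
(\theta_k-\ell_k)\beta^{-N_kA_k}\ge\xi_k\beta^{-A_{k+1}}\ge\xi_k^2>\theta_{k+1}.
\end{equation}

\medskip\noindent\textbf{Step 2. The map.}
Consider the affine functions
\[
P_k(x):=\theta_k+\beta^{A_k}(x-\ell_k),\qquad Q_k(x):=-\zeta_k+\beta^{E_k}(x-\ell_k).
\]
By \eqref{p2}, $Q_k$ maps $[\ell_k,\theta_k)$ onto $[-\zeta_k,\theta_{k+1})$. Put $y_{k,i}:=P_k^{-i}(\ell_k)$ for $i\ge-1$. Then $y_{k,-1}=\theta_k$ and $y_{k,i-1}-y_{k,i}=(\theta_k-\ell_k)\beta^{-iA_k}$. From \eqref{p3} and \eqref{gap} we get
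\begin{equation}\label{order}
y_{k,N_k}<0<y_{k,N_k-1}=\ell_{k+1}<\theta_{k+1}<y_{k,N_k-2}.
\end{equation}
In particular, $0<P_k(0)<\theta_k$.

We define $T$ on $[-\zeta_0,1]$, which can be rescaled to $[0,1]$, by
\[
T(x):=\begin{cases}
1+\beta x& (x\in I_0:=[-\zeta_0,0)),\\
P_0(x)& (x\in I_1:=[0,\ell_0)),\\
Q_0(x)& (x\in I_2:=[\ell_0,1]).
\end{cases}
\]
All three pieces have slope $\beta$. By \eqref{p4}, $T(1)=1$ and $T(I_2)=[-\zeta_0,1]$. Since $Q_0(\theta_0)=\theta_1<1$, we have $\theta_0<1$, and so $T(I_1)\subset(0,1)$. Part (1) of the next lemma gives $T(I_0)\subset I_2$. Thus $T$ maps the interval into itself.

We say that $x$ \textit{follows} a word $w_0\cdots w_{n-1}$ if $T^j(x)\in I_{w_j}$ for $j<n$.

\begin{lem}\label{tower}
The following hold for all $k\ge0$.
\begin{enumerate}
\item Every $x\in[-\zeta_k,0)$ follows $f_k$, and $T^{M_k}(-\zeta_k)=-\zeta_{k+1}$.
\item The points of $[0,\ell_k)$ follow $a_k$, and $T^{A_k}=P_k$ there. The points of $[\ell_k,\theta_k)$ follow $e_k$, and $T^{E_k}=Q_k$ there.
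\item Every $x\in[0,\theta_k)$ lies in $[y_{k,i},y_{k,i-1})$ for some $0\le i\le N_k$. It follows $a_k^ie_k$, and then arrives at $Q_kP_k^i(x)\in[-\zeta_k,\theta_{k+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $1\le j<M_k$, \eqref{p1} and \eqref{p4} give
\[
1>1+\beta^jx\ge1-\frac{1+\zeta_{k+1}}{\beta}\ge\ell_0 .
\]
Hence $x$ follows $f_k$ and $T^{M_k}(x)=1+\beta^{M_k}x$. Now use \eqref{p1} again.

Statement (2) is clear for $k=0$. By \eqref{order}, (2) implies (3) for the same $k$. It remains to deduce (2) for $k+1$.

By \eqref{order} and (3), the points of $[0,\ell_{k+1})$ follow $a_k^{N_k}e_k=a_{k+1}$. The affine function $Q_kP_k^{N_k}$ has slope $\beta^{A_{k+1}}$ and sends $\ell_{k+1}$ to $\theta_{k+1}$, so it equals $P_{k+1}$.

Likewise, the points of $[\ell_{k+1},\theta_{k+1})$ follow $a_k^{N_k-1}e_k$. They arrive in an interval with left endpoint $-\zeta_k$ and length at most $\beta^{A_{k+1}}\theta_{k+1}$. This length is less than $\zeta_k$ by \eqref{gap}. So they go on to follow $f_k$. The resulting affine function has slope $\beta^{E_{k+1}}$ and sends $\ell_{k+1}$ to $-\zeta_{k+1}$, so it equals $Q_{k+1}$.
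\end{proof}

The side $0^-$ is sent to the fixed side $1^-$. By Lemma \ref{tower}, the orbits of $0^+$, $\ell_0^-$ and $\ell_0^+$ contain the points $P_k(0)$, $\theta_k$ and $-\zeta_k$, respectively. These are non-zero and tend to $0$. So none of the four sides is periodic, the orbit of $0$ is infinite, and $d(T)\le3$.

\begin{lem}\label{exact}
Every open interval $J$ satisfies $T^n(J)\supset[-\zeta_0,1)$ for all large $n$. The map $T$ is transitive, $h_{\rm top}(T)=\log\beta$, and $m$ has a density bounded away from $0$ and $\infty$.
\end{lem}

\begin{proof}
By expansion, some image of $J$ has $0$ or $\ell_0$ in its interior. In the second case, iterate a small interval $[\ell_0,\ell_0+\delta)$ until it first has a discontinuity in its interior. Its left endpoint follows $2f_0f_1\cdots$ and never enters $I_1$, so at that time $0$ is in its interior. In either case, some image of $J$ contains an interval $(-\delta,0)$. The next image contains a left neighborhood of $1$, which the third piece expands onto $[-\zeta_0,1)$. Transitivity follows by Baire's theorem.

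A map of constant slope $\beta>1$ has topological entropy $\log\beta$. By \cite{LY}, $T$ has an invariant probability density of bounded variation. By Rokhlin's formula, the corresponding measure has entropy $\log\beta$, so it is $m$. The density is bounded, and it is at least some $b>0$ on some interval $J$. If $T^n(J)\supset[-\zeta_0,1)$, invariance shows that it is at least $b\beta^{-n}$ almost everywhere.
\end{proof}

\medskip\noindent\textbf{Step 3. Periodic measures are not dense.}

\begin{lem}\label{count}
Let $k\ge1$. If $T^j(x)\notin[0,\theta_k)$ for $0\le j<n$, then
\[
\#\{0\le j<n:T^j(x)\in I_1\}\le\frac{2n}{\Gamma}+2A_k .
\]
\end{lem}

\begin{proof}
We group the visits to $I_1$ into disjoint excursions. An excursion begins at the first visit to $I_1\subset[0,\theta_0)$ not yet accounted for, and starts with stage $0$. Stage $i$ starts in $[0,\theta_i)$. By Lemma \ref{tower}(3), it leads in at most $A_{i+1}$ iterates to $[-\zeta_i,\theta_{i+1})$. If the orbit arrives in $[0,\theta_{i+1})$, stage $i+1$ starts. Otherwise the orbit follows $f_i$, spending $M_i=\Gamma A_{i+1}$ iterates outside $I_1$, and the excursion then ends.

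An excursion whose last stage is $i$ has at most $A_1+\dots+A_{i+1}\le2A_{i+1}$ visits to $I_1$, and has length at least $\Gamma A_{i+1}$. So the excursions completed by time $n$ contribute at most $2n/\Gamma$ visits. At most one excursion is unfinished. It has not reached stage $k$ before time $n$, so it contributes at most $2A_k$ visits.
\end{proof}

A periodic orbit does not contain $0$, so it misses $[0,\theta_k)$ for large $k$. Letting $n\to\infty$ in Lemma \ref{count}, we get
\[
\nu(I_1)\le2/\Gamma\le\varepsilon\qquad\text{for every }\nu\in\cM^p_T .
\]

Next let $\mu_0$ be a limit point of the measures $\cE_{A_k}(0)$. The sides of $0$ and $\ell_0$ are not periodic. So for every $n$, each of them has a one-sided neighborhood disjoint from its first $n$ images. Hence $\mu_0(\{0,\ell_0\})=0$, and therefore $\mu_0$ is invariant.

The point $0$ follows every $a_k$, so \eqref{freq} gives $\mu_0((0,\ell_0))\ge1-1/\Gamma$. Some ergodic component $\mu$ of $\mu_0$ satisfies the same inequality. The open set $\{\nu:\nu((0,\ell_0))>1/2\}$ contains $\mu$ and no periodic measure. This proves (1) of Theorem \ref{C}. By Theorem \ref{B}, it follows that $d(T)=3$.

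\medskip\noindent\textbf{Step 4. The large deviation principle fails.}
Since $T(0^-)=1$ and $T(\ell_0)=-\zeta_0$, there is a small open interval $W\supset[0,\ell_0]$ with $T(W\setminus I_1)\cap W=\emptyset$. Take a smooth function $\varphi$ with values in $[0,1]$, equal to $1$ on $I_1$ and to $0$ outside $W$. Put
\[
\mathcal K:=\Bigl\{\nu:\int\varphi\,d\nu\ge\frac78\Bigr\}\subset\mathcal U:=\Bigl\{\nu:\int\varphi\,d\nu>\frac34\Bigr\}.
\]
The set $\mathcal K$ is closed and $\mathcal U$ is open.

First let $n=(N_k-1)A_k$. The points of $[y_{k,N_k-1},y_{k,N_k-2})$ follow $a_k^{N_k-1}$, so they lie in $\cE_n^{-1}\mathcal K$ by \eqref{freq}. By \eqref{gap}, this interval has length at least $\xi_k^2\ge\beta^{-4\Gamma n}$. Lemma \ref{exact} now gives
\begin{equation}\label{low}
\limsup_{n\to\infty}\frac1n\log m(\cE_n^{-1}\mathcal K)\ge-4\Gamma\log\beta .
\end{equation}

Next let $n=16A_k$ and $\cE_n(x)\in\mathcal U$. Fewer than $n/4$ of the first $n$ points of the orbit lie outside $W$. By the choice of $W$, fewer than $n/4+1$ lie in $W\setminus I_1$. So more than $n/2-1\ge2n/\Gamma+2A_k$ lie in $I_1$. By Lemma \ref{count}, the orbit enters $[0,\theta_k)$ before time $n$. By invariance of $m$, Lemma \ref{exact} and \eqref{p5},
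\[
m(\cE_n^{-1}\mathcal U)\le n\,m([0,\theta_k))\le C\,nN_k\,\beta^{-nN_k/16}
\]
with $C$ independent of $k$. Since $N_k\to\infty$,
\begin{equation}\label{up}
\liminf_{n\to\infty}\frac1n\log m(\cE_n^{-1}\mathcal U)=-\infty .
\end{equation}

A rate function $\mathcal J$ would satisfy $\inf_{\mathcal K}\mathcal J<\infty$ by \eqref{low}, and $\inf_{\mathcal U}\mathcal J=\infty$ by \eqref{up}. This is impossible because $\mathcal K\subset\mathcal U$. The proof of Theorem \ref{C} is complete. \qed

\begin{rem}
The last step uses a single smooth observable. So the level-1 large deviation principle for the Birkhoff averages of $\varphi$ already fails. By Lemma \ref{exact}, the same is true with Lebesgue measure as the reference.
\end{rem}

\begin{rem}
The bound $d(T)\le2$ is used in the proof of \eqref{mono}, through Lemma \ref{runs}(2). Two contracting runs of different types cannot end at a discontinuity with two recurrent sides, because their balls would trap each other. A third type provides a way out. In the example, this role is played by $\ell_0^+$, whose orbit spends nearly all its time close to the fixed point.
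\end{rem}

\end{document}
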